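\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,tcolorbox}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Rad}{\operatorname{Rad}}
\DeclareMathOperator*{\ext}{ext}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Random hyperplane tessellations:\\ arbitrary distributions and the exact constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We tessellate a set $T\subset\R^n$ by independent random hyperplanes with shifts uniform in $[-\lambda,\lambda]$, and ask how many are needed for the fraction that separate two points to reflect their distance up to an error $\delta$. For any distribution of the normal vectors with a finite mean, we show that order $k\lambda/\delta$ hyperplanes suffice, where $k$ is the sample size at which the Rademacher average of $T$ drops below a multiple of $\delta$. In the gaussian case we find the leading constant: $(6(2\pi)^{3/2}+o(1))\lambda\ell_*^2(T)/\delta^3$ hyperplanes suffice for every set. This number is a sharp threshold for every set whose width is attained at scales below $\delta$, such as the high-dimensional $\ell_1$-ball. Both upper bounds come from a contraction principle for randomly shifted signs.
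\end{abstract}

\section{Introduction}

This article is about the number of random hyperplanes that it takes to encode the distances in a bounded set $T\subset\R^n$. Let $X$ be a random vector in $\R^n$ with a finite mean, and let $A$ be the matrix whose rows $X_1,\ldots,X_m$ are independent copies of $X$. Let $\tau$ be uniformly distributed in $[-\lambda,\lambda]^m$ and independent of $A$. The hyperplanes $\{t:\inr{X_i,t}+\tau_i=0\}$ divide $T$ into cells, labelled by the map
$$
f(t)=\sign(At+\tau)\in\{-1,1\}^m,
$$
where $\sign(0)=1$. The Hamming distance $d_H(f(x),f(y))$ counts the hyperplanes that separate $x$ from $y$. We set
$$
D(x,y)=\frac{2\lambda}{m}\,d_H(f(x),f(y))\qquad\text{and}\qquad \|t\|_X=\E|\inr{X,t}|.
$$
Write $\bar s$ for the point of $[-\lambda,\lambda]$ nearest to $s\in\R$. Integrating over $\tau$ gives $\E D(x,y)=\E\big|\overline{\inr{X,x}}-\overline{\inr{X,y}}\big|$. Hence, for $x,y\in T$,
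\begin{equation}\label{eq:bias}
0\le\|x-y\|_X-\E D(x,y)\le 2b_\lambda(T),\qquad\text{where}\quad b_\lambda(T)=\sup_{t\in T}\E(|\inr{X,t}|-\lambda)_+ .
\end{equation}
By \emph{the gaussian case} we mean that $X$ is the standard gaussian vector $G$. Then $\|t\|_X=\sqrt{2/\pi}\,\|t\|_2$.

\begin{Definition}
In the gaussian case, $f$ is a \emph{$\delta$-embedding} of $T$ if
$$
\sup_{x,y\in T}\left|\frac{\sqrt{2\pi}\lambda}{m}d_H(f(x),f(y))-\|x-y\|_2\right|\le\delta .
$$
\end{Definition}

Let $w(U)=\E\sup_{t\in U}\inr{G,t}$ and $\ell_*(U)=\E\sup_{t\in U}|\inr{G,t}|$, and let ${\cal N}(T,r)$ be the least number of balls of radius $r$, centred in $T$, that cover $T$. The problem goes back to Plan and Vershynin \cite{PV}, who treated subsets of the sphere and gaussian hyperplanes through the origin. Their bound $m\sim\ell_*^2(T)/\delta^6$ was improved by Oymak and Recht \cite{OR}. For general sets, the reference point is the following theorem of Dirksen, Mendelson and Stollenwerk.

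\begin{Theorem}\cite{DMS}\label{thm:DMS}
There are absolute constants $c_0,\ldots,c_3$ for which the following is true in the gaussian case. Let $R=\sup_{t\in T}\|t\|_2$, $0<\delta\le R/2$, $\lambda\ge c_1R\sqrt{\log(R/\delta)}$ and $0<\theta_0\le c_0\delta/\sqrt{\log(e\lambda/\delta)}$. If
$$
m\ge c_2\left(\lambda^2\frac{\log{\cal N}(T,\theta_0)}{\delta^2}+\lambda\frac{\ell_*^2((T-T)\cap\theta_0B_2^n)}{\delta^3}\right),
$$
then $f$ is a $\delta$-embedding of $T$ with probability at least $1-2\exp(-c_3\delta^2m/\lambda^2)$.
\end{Theorem}

In terms of $\ell_*(T)$ alone, this requires $m\sim\lambda^2\log(e\lambda/\delta)\ell_*^2(T)/\delta^4$. The same authors exhibited a convex body that needs order $\lambda\ell_*^2(T)/\delta^3$ hyperplanes. Dirksen and Strachan \cite{DS} transferred that example to the sphere, and a related lower bound for sparse recovery appears in \cite{CMY}. A version of Theorem~\ref{thm:DMS} for a structured matrix, with logarithmic losses, was proved in \cite{DMS2}. For subgaussian and heavy-tailed $X$, Dirksen and Mendelson \cite{DM} obtained isomorphic estimates.

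We strengthen Theorem~\ref{thm:DMS} in two ways. We remove the assumption on the distribution of $X$, and in the gaussian case we determine the exact constant.

\vskip0.3cm
Fix a seminorm $\|\cdot\|$ with $\|\cdot\|_X\le\|\cdot\|$. One may always take $\|\cdot\|_X$ itself. When $X$ is isotropic (that is, $\E\inr{X,t}^2=\|t\|_2^2$ for all $t$), and in particular in the gaussian case, we take the Euclidean norm. Closed balls $B(a,r)$ and covering numbers refer to $\|\cdot\|$. With independent symmetric signs $\eps_i$, set
$$
\Rad_k(U)=\E\sup_{t\in U}\frac1k\sum_{i=1}^k\eps_i\inr{X_i,t},\qquad
J(\theta)=\int_{\theta/2}^\infty\sqrt{\frac{\log{\cal N}(T,r)}{r}}\,dr .
$$

\begin{Theorem}\label{thm:A}
There are absolute constants $c_0,c_1,c_2$ for which the following is true. Let $X$ be any random vector with a finite mean. Let $T\subset B(0,R)$, $0<\delta\le\lambda$ and $\delta\le\theta\le4R$, and let $k\ge1$ be an integer such that
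\begin{equation}\label{eq:k}
\sup_{a\in T}\Rad_k(T\cap B(a,\theta))\le c_0\delta .
\end{equation}
If
$$
m\ge c_1\lambda\left(\frac{k}{\delta}+\frac{J^2(\theta)}{\delta^2}\right),
$$
then with probability at least $1-2\exp(-c_2\delta^2m/(\lambda R))$, for all $x,y\in T$,
$$
|D(x,y)-\E D(x,y)|\le\delta\qquad\text{and}\qquad \big|D(x,y)-\|x-y\|_X\big|\le\delta+2b_\lambda(T).
$$
In particular, taking $\theta=4R$, this holds whenever $\Rad_k(T)\le c_0\delta$ and $m\ge c_1k\lambda/\delta$.
\end{Theorem}

The inequality $\Rad_k(T)\le c_0\delta$ is the standard sufficient condition for $k$ \emph{unquantized} measurements to embed $(T,\|\cdot\|_X)$ in $\ell_1^k$ with error $\delta$. Thus passing to one bit per measurement costs a factor $\lambda/\delta$, whatever the distribution. Theorem~\ref{thm:iso} shows that this factor is needed for every isotropic $X$ whose norm is typically of order $\sqrt n$.

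\begin{Remark}\upshape
Theorem~\ref{thm:A} contains Theorem~\ref{thm:DMS}. In the gaussian case $\Rad_k(U)=w(U)/\sqrt k$. Take $\theta=\delta$ and let $\theta_0\le\delta/2$. Then $J^2(\delta)\lesssim R\log{\cal N}(T,\theta_0)$, and passing to a $\theta_0$-net gives
$$
w(T\cap B(a,\delta))\lesssim\ell_*((T-T)\cap\theta_0B_2^n)+\delta\sqrt{\log{\cal N}(T,\theta_0)} .
$$
Rounding $k$ up to an integer is harmless, since Theorem~\ref{thm:DMS} is void unless $m\gtrsim\lambda^2/\delta^2$.
\end{Remark}

\begin{Remark}\upshape
Here are two non-gaussian examples.

(a) Let $X$ be isotropic with $\|\cdot\|_2\le L\|\cdot\|_X$, and let $\lambda=3LR$. By the Cauchy--Schwarz and Chebyshev inequalities, $\E D(x,y)\ge\|x-y\|_2/(2L)$ on $RB_2^n$. If $\delta\le R\le E$ and $\Rad_k(T)\le E/\sqrt k$ for all $k$, then $m\gtrsim LRE^2/\delta^3$ hyperplanes ensure that
$$
\|x-y\|_2/(2L)-\delta\le D(x,y)\le\|x-y\|_2+\delta\qquad\text{for all }x,y\in{\rm conv}(T).
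$$
In terms of the same parameter, the heavy-tailed theorem of \cite{DM} requires $m\gtrsim R^2E^2/\delta^4$, and its upper estimate loses a factor $R/\delta$.

(b) If $X$ has independent symmetric $p$-stable coordinates, $1<p<2$, then $\|\cdot\|_X$ is a multiple of the $\ell_p$-norm and $\Rad_k(T)=k^{1/p-1}\E\sup_{t\in T}\inr{X,t}$. One obtains almost isometric embeddings of arbitrary bounded subsets of $\ell_p^n$.
\end{Remark}

We turn to the gaussian case. Define the local width of $T$ and the constant $K$ by
$$
\omega(r)=\sup_{a\in T}w(T\cap B(a,r)),\qquad K=6(2\pi)^{3/2}\approx94.5 .
$$

\begin{Theorem}\label{thm:B}
For $0<\eps<1$ there are $c_0,c_1,c_2>0$, depending only on $\eps$, for which the following is true in the gaussian case. Let $T\subset RB_2^n$, $0<\delta\le c_0R$, $\delta\le\theta\le\sqrt{R\delta}$ and $\lambda\ge R\big(1+\sqrt{2\log(R/\delta)}\big)$. If
\begin{equation}\label{eq:mB}
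m\ge(1+\eps)K\lambda\frac{\omega^2(\theta)}{\delta^3}+c_1\lambda\frac{J^2(\theta)}{\delta^2},
\end{equation}
then $f$ is a $\delta$-embedding of $T$ with probability at least $1-2\exp(-c_2\delta^2m/(\lambda R))$. The same conclusion holds if $m\ge(1+\eps)K\lambda\ell_*^2(T)/\delta^3$.
\end{Theorem}

The condition on $\lambda$ is exact to first order. If $T$ contains $0$ and a point $x$ of norm $R$, then $\|x\|_X-\E D(x,0)=b_\lambda(T)$. This exceeds $\delta$ when $\lambda\le(1-\eps)R\sqrt{2\log(R/\delta)}$ and $\delta/R$ is small, and then $f$ fails for large $m$ by the law of large numbers. In particular, the choice $\lambda\sim R$, which is left open in \cite{DMS}, is not possible.

The constant $K$ is exact as well. The next bound holds for every set, whereas the corresponding bound in \cite{DMS} concerns convex bodies.

\begin{Theorem}\label{thm:C}
For $0<\eps<1$ there is $c=c(\eps)>0$ for which the following is true in the gaussian case. Let $T\subset RB_2^n$, $0<\delta\le R$ and $\lambda\ge R/c$. If
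$$
m\le(1-\eps)K\lambda\frac{\omega^2(c\delta)}{\delta^3},
$$
then with probability at least $1-2\exp(-c\delta m/\lambda)$, $f$ is not a $\delta$-embedding of $T$.
\end{Theorem}

The two theorems combine at once to give a sharp threshold.

\begin{Corollary}\label{cor:threshold}
In the gaussian case, consider a sequence of sets $T$ of radius $1$, with $\delta\to0$ and $\lambda\ge1+\sqrt{2\log(1/\delta)}$. Put $m^*=K\lambda\ell_*^2(T)/\delta^3$ and fix $\eps>0$. If $m\ge(1+\eps)m^*$, then $f$ is a $\delta$-embedding of $T$ with probability tending to $1$. If $\omega(r)/\ell_*(T)\to1$ for some $r=o(\delta)$, and $\lambda/\delta\ll m\le(1-\eps)m^*$, then that probability tends to $0$.
\end{Corollary}

For example, let $T=B_1^n$ and $\log(1/\delta)=o(\log n)$, so that $\ell_*^2(T)=(2+o(1))\log n$. Split the coordinates into $s=\lceil\delta^{-4}\rceil$ nearly equal blocks, and place the weight $\pm1/s$ on the coordinate of each block where $|G_j|$ is largest. This shows that $\omega^2(\delta^2)=(2+o(1))\log n$ as well.

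\begin{tcolorbox}
With $\lambda=1+\sqrt{2\log(1/\delta)}$, the gaussian tessellation of $B_1^n$ has a sharp threshold at
$$
m=48\pi^{3/2}\,\delta^{-3}\sqrt{\log(1/\delta)}\,\log n .
$$
\end{tcolorbox}

Two limitations should be noted. We do not determine the constant for sets whose width is carried by scales of order $\delta$ or larger. Also, Theorem~\ref{thm:A} has no converse that is valid for all pairs $(X,T)$; see Remark~\ref{rem:noconverse}.

Section~\ref{sec:generic} contains the contraction principle and the proof of Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:B} and~\ref{sec:C}. In the proofs, $C$ denotes an absolute constant that may change from line to line, and $T$ is taken to be countable.\footnote{Nothing is lost. If $Q$ is an orthant and $W\subset\R^m$, the boundary of $Q-W$ has measure zero. So almost surely, in every rational open ball, $f$ takes the same values on $T$ as on a fixed countable dense subset of $T$.}

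\section{A generic comparison result}\label{sec:generic}

The main tool replaces the discontinuous Hamming distance by a sparse sum of maxima or minima of linear terms. It uses only the randomness of $\tau$. Fix $0<h\le\lambda$ and set
\begin{equation}\label{eq:zeta}
\zeta_i=\frac{4\lambda}{h^2}\,\tau_i\,\IND_{\{|\tau_i|\le h\}} .
\end{equation}
The $\zeta_i$ are independent and symmetric, with
$$
\PP(\zeta_i\ne0)=\frac h\lambda,\qquad|\zeta_i|\le\frac{4\lambda}{h},\qquad\E|\zeta_i|=2,\qquad\E\zeta_i^2=\frac{16\lambda}{3h}.
$$
For $u,v\in\R^m$ let $H(u,v)=2\lambda\,d_H(\sign(u+\tau),\sign(v+\tau))$ and
$$
\psi_i^\pm(u,v)=\tfrac12\zeta_i(u_i+v_i)\pm\tfrac12|\zeta_i|\,|u_i-v_i| .
$$
Thus $\psi_i^+=\max\{\zeta_iu_i,\zeta_iv_i\}$ and $\psi_i^-=\min\{\zeta_iu_i,\zeta_iv_i\}$.

\begin{Theorem}\label{thm:generic}
Let $S$ be a countable set and let $F:S\to\R$ and $u,v:S\to\R^m$ be bounded. Then
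\begin{equation}\label{eq:generic}
\E\sup_{s\in S}\big\{F(s)\pm H(u(s),v(s))\big\}\le\E\sup_{s\in S}\Big\{F(s)+\sum_{i=1}^m\psi_i^\pm(u(s),v(s))\Big\}+\frac23hm,
\end{equation}
where for the minus sign we assume that $u$ and $v$ take values in $[-\lambda,\lambda]^m$.
\end{Theorem}

\begin{proof}
As in the proof of the Ledoux--Talagrand contraction principle \cite{LT}, we exchange one coordinate at a time. Conditioning on the other coordinates of $\tau$ and absorbing their terms in $F$, it suffices to treat $m=1$. We may also assume that $\sup F=0$.

Put $l=\min\{u,v\}$, $r=\max\{u,v\}$ and $I(s)=(l(s),r(s)]$, so that $H=2\lambda\IND_{\{-\tau\in I(s)\}}$. For $0<z\le1$ let $S_z=\{s:F(s)>-2\lambda z^2\}$, which is nonempty, and define
$$
\Delta^+(z)=\sup_{S_z}r-\inf_{S_z}l,\qquad\Delta^-(z)=\sup_{S_z}l-\inf_{S_z}r .
$$
We show that $\int_0^12z\Delta^\pm(z)\,dz$ lies between the two sides of \eqref{eq:generic}.

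Let $q^+=\sup\{F(s):-\tau\in I(s)\}$ and $q^-=\sup\{F(s):-\tau\notin I(s)\}$, with $\sup\emptyset=-\infty$. Since $\sup F=0$,
\begin{align*}
\sup_s(F+H)&=(2\lambda+q^+)_+=\int_0^14\lambda z\,\IND\Big\{-\tau\in\bigcup_{s\in S_z}I(s)\Big\}\,dz,\\
\sup_s(F-H)&=\max\{q^-,-2\lambda\}=-\int_0^14\lambda z\,\IND\Big\{-\tau\in\bigcap_{s\in S_z}I(s)\Big\}\,dz .
\end{align*}
The union has length at most $\Delta^+(z)$. The intersection has length at least $-\Delta^-(z)$, and it lies in $[-\lambda,\lambda]$ by the assumption made for the minus sign. Therefore
$$
\E\sup_s(F\pm H)\le\int_0^12z\Delta^\pm(z)\,dz .
$$

Next, let $\beta=4\lambda/h$ and $\Psi^+(\xi)=\sup_s(F+\max\{\xi u,\xi v\})$, and define $\Psi^-$ in the same way with a minimum. Restricting the suprema to $S_z$ gives
$$
\Psi^\pm(\beta z)+\Psi^\pm(-\beta z)\ge\beta z\Delta^\pm(z)-4\lambda z^2 .
$$
The variable $\zeta_1$ is uniform in $[-\beta,\beta]$ with probability $4/\beta$ and vanishes otherwise, and $\Psi^\pm(0)=0$. Hence
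$$
\E\Psi^\pm(\zeta_1)=\frac2\beta\int_0^1\big(\Psi^\pm(\beta z)+\Psi^\pm(-\beta z)\big)\,dz\ge\int_0^12z\Delta^\pm(z)\,dz-\frac23h .\qedhere
$$
\end{proof}

Write $\bar u$ for the coordinatewise truncation of $u$ to $[-\lambda,\lambda]^m$. Almost surely $H(u,v)=H(\bar u,\bar v)$ for all $u,v$, so the assumption made for the minus sign can always be arranged.

We shall apply Theorem~\ref{thm:generic} to small pieces of $T$, and assemble the pieces with the following lemma. Set $Z=D-\E D$ and $T_a=T\cap B(a,\theta)$.

\begin{Lemma}\label{lem:local}
Let $T\subset B(0,R)$, $0<\eta\le\theta\le4R$ and $m\ge\lambda J^2(\theta)/\eta^2$. Suppose that $\E\sup_{T_a\times T_b}(\pm Z)\le M$ for all $a,b\in T$ and both signs. Then, with probability at least $1-2\exp(-\eta^2m/(C\lambda R))$,
$$
\sup_{T\times T}|Z|\le M+C\big(\sqrt{M\eta}+\eta\big).
$$
\end{Lemma}

The proof is a routine chaining argument and is given in Appendix~\ref{app:local}.

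\subsection{Arbitrary distributions}

We use two standard inequalities (see \cite{LT}). For independent centred processes $Y_i-\E Y_i$, symmetrization gives $\E\sup\sum_i(Y_i-\E Y_i)\le2\E\sup\sum_i\eps_iY_i$. For a bounded $W\subset\R^m$ and $1$-Lipschitz functions $\phi_i$, contraction gives $\E\sup_{y\in W}\sum_i\eps_i\phi_i(y_i)\le\E\sup_{y\in W}\sum_i\eps_iy_i$.

\begin{Corollary}\label{cor:rad}
For $U,V\subset T$, $1\le k\le m$ and both signs,
$$
\E\sup_{U\times V}(\pm Z)\le16\big(\Rad_k(U)+\Rad_k(V)\big)+\frac{2\lambda k}{3m}.
$$
\end{Corollary}

\begin{proof}
Take $h=\lambda k/m$. Conditionally on $A$, apply Theorem~\ref{thm:generic} with $S=U\times V$, $u=\overline{Ax}$, $v=\overline{Ay}$ and $F=\mp m\E D(x,y)$. Averaging over $A$ and $\tau$, we have $\E\psi_i^\pm(u,v)=\pm\E D(x,y)$. So by symmetrization,
$$
\E\sup_{U\times V}(\pm Z)\le\frac2m\,\E\sup_{U\times V}\sum_i\eps_i\psi_i^\pm(u,v)+\frac23h .
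$$
Separate the two summands of $\psi_i^\pm$ and remove the absolute value in $|u_i-v_i|$ by contraction. The expectation on the right is then at most
$$
\E\sup_{x\in U}\sum_i\eps_i|\zeta_i|\,\overline{\inr{X_i,x}}+\E\sup_{y\in V}\sum_i\eps_i|\zeta_i|\,\overline{\inr{X_i,y}} .
$$
Let $N$ be the number of nonzero $\zeta_i$, so that $\E N=k$. Put $\rho_j=j\Rad_j(U)$ and $\rho_0=0$. Since $|\zeta_i|\le4m/k$, another contraction bounds the first term by $(4m/k)\E\rho_N$. The sequence $(\rho_j)$ is nondecreasing and subadditive, so $\E\rho_N\le\E(N/k+1)\rho_k=2k\Rad_k(U)$. The second term is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $c_1\ge1$, so that $k\le m$. By Corollary~\ref{cor:rad}, the hypotheses of Lemma~\ref{lem:local} hold with $M=(32c_0+1/c_1)\delta$ and $\eta=\delta/\sqrt{c_1}$. If $c_0$ is small and $c_1$ is large, the lemma gives $\sup|Z|\le\delta$ with the stated probability. The second estimate follows from \eqref{eq:bias}. Finally, $J(4R)=0$.
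\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

In this section $X$ is gaussian. Symmetrization and contraction lose constant factors, so for the leading term we use the inequalities of Slepian and Gordon instead (see \cite{Gor} and \cite[Section~3.3]{LT}). Let $\ext^+=\max$ and $\ext^-=\min$.

\begin{Theorem}\label{thm:gordon}
Let $(z_s)\subset\R^n$ be a bounded countable family, let $(\alpha_j)\subset\R^m$ be a finite family, and let $F(s,j)$ be bounded. Let $A\in\R^{m\times n}$, $G\in\R^n$, $g\in\R^m$ and $\gamma\in\R$ be independent and standard gaussian. Then, for both signs,
\begin{align*}
&\E\sup_s{\ext_j}^\pm\big\{F(s,j)+\inr{\alpha_j,Az_s}+\gamma\|\alpha_j\|_2\|z_s\|_2\big\}\\
&\qquad\le\E\sup_s{\ext_j}^\pm\big\{F(s,j)+\|\alpha_j\|_2\inr{G,z_s}+\|z_s\|_2\inr{g,\alpha_j}\big\}.
\end{align*}
\end{Theorem}

For the maximum, the term with $\gamma$ may be dropped by Jensen's inequality. A standard consequence is that for $U\subset rB_2^n$ and a $k\times n$ gaussian matrix $\Gamma$,
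\begin{equation}\label{eq:chevet}
\E\sup_{x\in U}\|\Gamma x\|_2\le w(U)+r\sqrt k .
\end{equation}
We also use gaussian concentration: an $r$-Lipschitz function of a standard gaussian vector has variance at most $r^2$, and deviates from its mean by $rt$ in a given direction with probability at most $e^{-t^2/2}$.

The next lemma is where the constant is decided. Estimating the two summands of $\psi_i^\pm$ separately would give $2\omega(\theta)$ in place of $\sqrt2\,\omega(\theta)$.

\begin{Lemma}\label{lem:pair}
For $a,b\in T$ and both signs,
$$
\E\sup_{(x,y)\in T_a\times T_b}\Big\{\sum_i\psi_i^\pm(Ax,Ay)\mp m\|x-y\|_X\Big\}\le\sqrt{\frac{16\lambda m}{3h}}\,\big(\sqrt2\,\omega(\theta)+C\theta\big).
$$
\end{Lemma}

\begin{proof}
Choose a unit vector $e$ with $a-b=\|a-b\|_2e$, and let $Q$ be the orthogonal projection onto $e^\perp$. Write
$$
x'=Q(x-a),\qquad y'=Q(y-b),\qquad z=x'-y'=Q(x-y),
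$$
so that $\|z\|_2\le2\theta$. Condition on $\zeta$. We may assume that $\zeta\ne0$, since \eqref{eq:decoupled} below is trivial otherwise. Let $\hat\zeta=\zeta/\|\zeta\|_2$ and let $P$ be the orthogonal projection onto $\zeta^\perp$. We can realize $A$ as
$$
A=ge^T+(\hat\zeta G^T+PA')Q
$$
with $g$, $G$ and $A'$ independent and standard gaussian. Let $\alpha$ range over the vectors with $|\alpha_i|=|\zeta_i|$ for all $i$. Then
$$
2\sum_i\psi_i^\pm(Ax,Ay)=\inr{\zeta,A(x+y)}+{\ext_\alpha}^\pm\inr{\alpha,A(x-y)},
$$
where
\begin{align*}
\inr{\zeta,A(x+y)}&=\inr{\zeta,A(a+b)}+\inr{x-a+y-b,e}\inr{\zeta,g}+\|\zeta\|_2\inr{G,x'+y'},\\
\inr{\alpha,A(x-y)}&=\inr{x-y,e}\inr{\alpha,g}+\inr{\alpha,\hat\zeta}\inr{G,z}+\inr{P\alpha,A'z}.
\end{align*}

The term $\inr{\zeta,A(a+b)}$ is centred and does not depend on $(x,y)$. The term after it contributes at most $2\theta\|\zeta\|_2$ to the expected supremum. Conditionally on $g$ and $G$, Theorem~\ref{thm:gordon} allows us to replace $\inr{P\alpha,A'z}$ by
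$$
\|P\alpha\|_2\inr{G',z}+\|z\|_2\inr{g',P\alpha},
$$
with new independent gaussian vectors $G'$ and $g'$. Inserting the term with $\gamma$ costs at most $2\theta\|\zeta\|_2$. Since $|\inr{g',\alpha-P\alpha}|\le\|\zeta\|_2|\inr{g',\hat\zeta}|$, we may replace $\inr{g',P\alpha}$ by $\inr{g',\alpha}$ at the same cost.

Put $\tilde z=(\inr{x-y,e},\|z\|_2)\in\R^2$ and $\tilde g_i=(g_i,g_i')$, and note that $\|\tilde z\|_2=\|x-y\|_2$. The terms that contain $g$ or $g'$ add up to $\sum_i\alpha_i\inr{\tilde g_i,\tilde z}$, and the others to
$$
\Xi=\|\zeta\|_2\inr{G,x'+y'}+\inr{\alpha,\hat\zeta}\inr{G,z}+\|P\alpha\|_2\inr{G',z}.
$$
Since $\|\alpha\|_2=\|\zeta\|_2$, there is $\phi\in[0,\pi/2]$ with $\inr{\alpha,\hat\zeta}=\|\zeta\|_2\cos2\phi$ and $\|P\alpha\|_2=\|\zeta\|_2\sin2\phi$. Hence
$$
\Xi=2\|\zeta\|_2\Big(\cos\phi\,\inr{G\cos\phi+G'\sin\phi,\,x'}+\sin\phi\,\inr{G\sin\phi-G'\cos\phi,\,y'}\Big)\le2\sqrt2\,\|\zeta\|_2W .
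$$
Here $W$ is the larger of $\sup_x\|\Gamma x'\|_2$ and $\sup_y\|\Gamma y'\|_2$, where $\Gamma$ is the matrix with the two rows $G$ and $G'$. Translations and orthogonal projections do not increase $w$, so \eqref{eq:chevet} and concentration give $\E W\le\omega(\theta)+C\theta$.

It follows that, conditionally on $\zeta$, the expectation in the lemma is at most
\begin{equation}\label{eq:decoupled}
\|\zeta\|_2\big(\sqrt2\,\omega(\theta)+C\theta\big)+\E_{g,g'}\sup_{x,y}\;\pm\sum_i\Big(\tfrac12|\zeta_i|\,|\inr{\tilde g_i,\tilde z}|-\sqrt{2/\pi}\,\|\tilde z\|_2\Big).
\end{equation}
Now integrate over $\zeta$. The summands in the last sum are independent, and they are centred because $\E|\zeta_i|=2$. Moreover, $\tilde z$ lies within $2\theta$ of the fixed point $(\|a-b\|_2,0)$. By symmetrization and contraction, the last term has expectation at most
$$
2\theta\,\E\Big\|\sum_i\eps_i|\zeta_i|\tilde g_i\Big\|_2\le C\theta(\E\|\zeta\|_2^2)^{1/2}.
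$$
The claim follows since $\E\|\zeta\|_2^2=16\lambda m/(3h)$.
\end{proof}

For the minus sign in Theorem~\ref{thm:generic} we also need to undo the truncation.

\begin{Lemma}\label{lem:trunc}
Let $U\subset RB_2^n$, $t>0$ and $\lambda\ge R(1+t)$. Then $b_\lambda(U)\le Rt^{-2}e^{-t^2/2}$, and
$$
\E\sup_{x\in U}\frac1m\sum_i|\zeta_i|\,(|\inr{X_i,x}|-\lambda)_+\le C\frac{\lambda(w^2(U)+R^2)}{hmR}+2Rt^{-2}e^{-t^2/2}.
$$
\end{Lemma}

\begin{proof}
The first claim follows from $\E(|\gamma|-t)_+\le t^{-2}e^{-t^2/2}$. For the second, note that the sum equals the maximum of $\inr{\alpha,Ax}-\lambda\|\alpha\|_1$ over $\alpha_i\in\{0,\pm\zeta_i\}$. Let $W=\sup_{x\in U}|\inr{G,x}|$, so that $\E W^2\le C(w^2(U)+R^2)$. By Theorem~\ref{thm:gordon}, the expected supremum of the sum is at most
$$
\E\max_\alpha\Big\{\|\alpha\|_2W+\sum_i|\alpha_i|(R|g_i|-\lambda)\Big\}.
$$
Since $\|\alpha\|_2^2\le(4\lambda/h)\|\alpha\|_1$, we have $\|\alpha\|_2W\le R\|\alpha\|_1+\lambda W^2/(hR)$. So the maximum is at most $\lambda W^2/(hR)+R\sum_i|\zeta_i|(|g_i|-t)_+$. Take expectations and divide by $m$.
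\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $m\ge c_1\lambda R/\delta^2$, since otherwise the probability estimate is void for $c_2\le(\log2)/c_1$. Set
$$
h=\frac{\delta}{\sqrt{2\pi}},\qquad t=\sqrt{2\log(R/\delta)},\qquad\kappa=\frac1{\sqrt{c_1}}+\frac\delta R+\frac1{t^2}.
$$
Choosing $c_0$ small and $c_1$ large makes $\kappa\le1$ as small as we wish.

Since $K/\delta^3=6/h^3$, condition \eqref{eq:mB} gives $m\ge6(1+\eps)\lambda\omega^2(\theta)/h^3$. Together with $\theta^2\le R\delta$, this shows that the bound in Lemma~\ref{lem:pair}, divided by $m$, is at most
$$
\frac{4h}{3\sqrt{1+\eps}}+C\kappa\delta\le\Big(\frac43-\frac\eps3\Big)h+C\kappa\delta .
$$
The same two lower bounds on $m$ show that $b_\lambda(T)$, and the expectation in Lemma~\ref{lem:trunc} for $U=T_a$ or $U=T_b$, are at most $C\kappa\delta$.

Apply Theorem~\ref{thm:generic} conditionally on $A$, with $S=T_a\times T_b$ and $F=\mp m\|x-y\|_X$. For the plus sign take $u=Ax$ and $v=Ay$. For the minus sign take their truncations, and use
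$$
\psi_i^-(\bar u,\bar v)\le\psi_i^-(u,v)+|\zeta_i|\big((|u_i|-\lambda)_++(|v_i|-\lambda)_+\big).
$$
In view of \eqref{eq:bias}, we obtain for both signs
$$
\E\sup_{T_a\times T_b}(\pm Z)\le\Big(\frac43-\frac\eps3\Big)h+\frac23h+C\kappa\delta .
$$
Now use Lemma~\ref{lem:local} with $\eta=\delta/\sqrt{c_1}$, and \eqref{eq:bias} once more. With the stated probability,
$$
\sup_{x,y\in T}\big|D(x,y)-\|x-y\|_X\big|\le(2-\eps/3)h+C\sqrt\kappa\,\delta\le2h,
$$
provided that $\kappa$ is small enough in terms of $\eps$. Multiplying by $\sqrt{\pi/2}$ shows that $f$ is a $\delta$-embedding of $T$.

For the last assertion take $\theta=\sqrt{R\delta}$. We have $\omega(\theta)\le\ell_*(T)$, and Sudakov's inequality $\log{\cal N}(T,r)\le C\ell_*^2(T)/r^2$ gives $J^2(\theta)\le C\ell_*^2(T)/\theta$. So the second term in \eqref{eq:mB} is at most $Cc_1\sqrt{\delta/R}\cdot\lambda\ell_*^2(T)/\delta^3$. Apply the first assertion with $\eps/2$ and decrease $c_0$.
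\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

We follow the idea of \cite{DMS} of crossing the hyperplanes that pass closest to a given point. To reach the constant $K$ we use two points, one for each side of those hyperplanes. To dispense with convexity we replace the Dvoretzky--Milman theorem by the observation that a vector of norm about $\omega$, whose component in a given direction is about $\omega$, is nearly determined.

Put $\kappa=\eps/100$, $h=(1+10\kappa)\delta/\sqrt{2\pi}$ and $r=c\delta$. Choose $a\in T$ such that $U=T\cap B(a,r)$ has width $\omega=w(U)$ with $\omega^2\ge(1-\kappa)\omega^2(r)$. Let $\sigma_i\in[-\lambda,\lambda)$ be congruent to $\inr{X_i,a}+\tau_i$ modulo $2\lambda$. The vector $\sigma$ is uniform in the cube and is independent of $A$. Set
$$
I=\{i:|\sigma_i|\le h\},\qquad k=|I|,\qquad k_0=\E k=hm/\lambda,
$$
and define $\nu^\pm\in\R^I$ by $\nu_i^\pm=(\mp\sigma_i)_++\kappa h$. Then
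$$
\E\|\nu^\pm\|_2^2=\frac{mh^3}{6\lambda}(1+3\kappa+6\kappa^2).
$$

Call $i\in I$ exceptional if $|\inr{X_i,a}|\ge\lambda-h$. For every other $i\in I$ we have $\sigma_i=\inr{X_i,a}+\tau_i$. If $c$ is small, the expected number of exceptional indices is at most $\kappa k_0/2$. By Bernstein's inequality, with probability at least $1-C\exp(-\kappa^2k_0/C)$, there are at most $\kappa k_0$ exceptional indices, $k\ge(1-\kappa)k_0$, and
\begin{equation}\label{eq:nu}
\|\nu^\pm\|_2^2\le(1+5\kappa)\frac{mh^3}{6\lambda}\le(1+5\kappa)(1+10\kappa)^3(1-\eps)\,\omega^2(r)\le\omega^2 .
\end{equation}

Condition on a value of $\sigma$ for which $k\ge(1-\kappa)k_0$ and \eqref{eq:nu} hold. The submatrix $A_I$ is then a $k\times n$ gaussian matrix. Write $\hat\nu^\pm=\nu^\pm/\|\nu^\pm\|_2$. By \eqref{eq:chevet} and concentration, with probability at least $1-3e^{-k/2}$,
$$
\sup_{x\in U}\|A_I(x-a)\|_2\le\omega+2r\sqrt k,
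$$
and there are $x^+,x^-\in U$ with
$$
\inr{\pm\hat\nu^\pm,A_I(x^\pm-a)}\ge\omega-r\sqrt k .
$$
Since $\kappa h\sqrt k\le\|\nu^\pm\|_2\le\omega$, and $r\le\kappa h$ for small $c$, expanding the square gives
$$
\big\|A_I(x^\pm-a)\mp\omega\hat\nu^\pm\big\|_2^2\le6\omega r\sqrt k+4r^2k\le\frac{10r}{\kappa h}\,\omega^2 .
$$

Let $\mu^\pm=\omega/\|\nu^\pm\|_2$, so that $\mu^\pm\ge1$ and $\mu^\pm\ge\omega/(2h\sqrt k)$. The vector on the left has at most $40rk/(\kappa^3h)$ coordinates of modulus at least $\mu^\pm\kappa h$. If $c$ is small, this number is at most $\kappa k$. On each of the remaining coordinates,
$$
\pm\big(\sigma_i+\inr{X_i,x^\pm-a}\big)>\pm\sigma_i+\mu^\pm(\mp\sigma_i)_+\ge0,
$$
so $f(x^\pm)_i=\pm1$ unless $i$ is exceptional. Consequently
$$
d_H(f(x^+),f(x^-))\ge(1-2\kappa)k-\kappa k_0\ge(1-4\kappa)k_0,
$$
and for $c<\kappa$,
$$
\frac{\sqrt{2\pi}\lambda}{m}d_H(f(x^+),f(x^-))-\|x^+-x^-\|_2\ge(1-4\kappa)(1+10\kappa)\delta-2c\delta>\delta .
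$$
The total probability of failure is at most $C\exp(-\kappa^2k_0/C)$. After decreasing $c$, this gives the stated estimate.\qed

\subsection{Other distributions}

If $X$ is isotropic, then $\Rad_k(rB_2^n)\le r\sqrt{n/k}$. So for $\delta/\sqrt n\le r\le\delta$, Theorem~\ref{thm:A} handles the ball $rB_2^n$ with $m\sim\lambda r^2n/\delta^3$ hyperplanes. This cannot be improved.

\begin{Theorem}\label{thm:iso}
There are absolute constants $c_0,c_1$ for which the following is true. Let $X$ be isotropic with $\PP(\|X\|_2\ge\sqrt n/2)\ge1/2$, and let $0<r\le\delta\le\lambda/12$. If $c_0\lambda/\delta\le m\le c_1\lambda r^2n/\delta^3$, then with probability at least $0.9$ there is $x\in rB_2^n$ with $D(x,0)\ge\|x\|_X+2\delta$.
\end{Theorem}

\begin{proof}
Let $h=12\delta$, $k=hm/\lambda$ and $I=\{i:|\tau_i|\le h,\ \|X_i\|_2\ge\sqrt n/2\}$. The signs $\eps_i=\sign(\tau_i)$ are independent of $I$ and $A$. Set
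$$
x=-\frac{8h}{n}\sum_{i\in I}\eps_iX_i,\qquad\xi_j=\frac{8h}{n}\sum_{i\in I\setminus\{j\}}\eps_i\eps_j\inr{X_i,X_j}.
$$
For $j\in I$ we have $-\eps_j\inr{X_j,x}\ge2h+\xi_j$. So the $j$-th hyperplane separates $x$ from $0$ whenever $|\xi_j|<h$. By isotropy,
$$
\E\|x\|_2^2\le\frac{64h^2k}{n},\qquad\E\sum_{j\in I}\xi_j^2\le\frac{64h^2k^2}{n}.
$$
Also $\E|I|\ge k/2$ and $12c_0\le k\le12c_1r^2n/\delta^2$. Take $c_0$ large and $c_1$ small. By the Chernoff and Markov inequalities, with probability at least $0.9$ we have $|I|\ge k/4$, $\|x\|_2\le r$, and $|\xi_j|\ge h$ for at most $k/8$ indices $j\in I$. Then $D(x,0)\ge h/4=3\delta$, while $\|x\|_X\le\delta$.
\end{proof}

\begin{Remark}\label{rem:noconverse}\upshape
Condition \eqref{eq:k} is not necessary for every pair $(X,T)$. Let $X=G/p$ with probability $p$ and $X=G$ otherwise, let $T=\delta B_2^n$, and take $\theta=4R$. Then $\Rad_k(T)\ge\delta(1-p)^{k-1}\E\|G\|_2$, so the least admissible $k$ tends to infinity as $p\to0$. On the other hand, $\E D$ converges to its gaussian value, and the tessellation coincides with the gaussian one with probability at least $1-mp$.
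\end{Remark}

\appendix
\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

The argument uses the fact that the $L_2$-metric of the separation process is the square root of the underlying distance; on the sphere this was exploited by Bilyk and Lacey \cite{BL}.

We need Bousquet's form of Talagrand's inequality \cite{Bou}. Let $W$ be the supremum, over a countable class, of averages of $m$ independent copies of centred variables that are bounded by $B$ in modulus and have variance at most $v$. Then, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:bousquet}
W\le\E W+\sqrt{2t(v+2B\,\E W)/m}+Bt/(3m).
\end{equation}

One hyperplane separates $x$ from $a$ with probability at most $\|x-a\|/(2\lambda)$. Hence, if $\|x-a\|\le r$ and $\|y-b\|\le r$, then $Z(x,y)-Z(a,b)$ is an average as above, with $B=4\lambda$ and $v=4\lambda r$.

Let $r_j=2^j\theta$ and let $q\ge0$ be the first index with $r_q\ge2R$; thus $r_q\le4R$. Let $N_j\subset T$ be a minimal $r_j$-net of $T$, so that $N_q$ is a single point. For $j<q$, let $\pi_j:N_j\to N_{j+1}$ move each point by at most $r_{j+1}$. For $0\le j\le q$ set
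$$
t_*=\frac{\eta^2m}{\lambda R},\qquad t_j=2\log|N_j|+(q-j+1)t_*,\qquad\eta_j=\sqrt{\frac{\lambda r_jt_j}{m}} .
$$
Since $\sum_j\sqrt{r_j\log|N_j|}\le2J(\theta)$ and $r_j\le4R\,2^{j-q}$, we have $\sum_j\eta_j\le C\eta$. Because $\eta\le\theta\le r_j$, it follows that $\lambda t_j/m=\eta_j^2/r_j\le C\eta_j$.

Apply \eqref{eq:bousquet} with $t=t_j$ to the single variables $\pm(Z(a,b)-Z(\pi_ja,\pi_jb))$, for all $j<q$ and $a,b\in N_j$. Apply it also with $t=t_0$ to $\sup_{T_a\times T_b}\pm(Z-Z(a,b))$, for all $a,b\in N_0$; these suprema have expectation at most $M$ because $Z(a,b)$ is centred. By the union bound, outside an event of probability at most $4\sum_{i\ge1}e^{-it_*}$,
\begin{align*}
|Z(a,b)-Z(\pi_ja,\pi_jb)|&\le C\eta_j&&(j<q,\ a,b\in N_j),\\
\sup_{T_a\times T_b}|Z-Z(a,b)|&\le M+C\big(\sqrt{M\eta}+\eta\big)&&(a,b\in N_0).
\end{align*}
The sets $T_a$, $a\in N_0$, cover $T$, and $Z$ vanishes on $N_q\times N_q$. Summing the estimates proves the lemma, since $\min\{1,4\sum_{i\ge1}e^{-it_*}\}\le2e^{-t_*/C}$.\qed

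\end{document}
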